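\documentclass[10pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[skip=0.45\baselineskip plus 2pt,indent=0pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diam}{diam}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\bd}{\mathbf d}
\newcommand{\PiU}{\Pi_{\mathrm u,\infty}}
\newcommand{\PiF}{\Pi_{\mathrm u,\mathrm{fin}}}

\title{\Large\bf Uniform Tur\'an densities are dense in $[8/135,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Liu and Pikhurko showed that the uniform Tur\'an densities of families of $3$-graphs fill an interval $[1-\delta,1]$. Such an interval can be continued below $4/27$ only in the closure of the set of densities. We prove that this closure contains $[8/135,1]$, even for finite families. The left endpoint is optimal up to an additive error smaller than $0.01$. The main step is to show that every number in $[16/45,1]$ is the ordinary Tur\'an density of a family of $3$-graphs.
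\end{abstract}

\section{Introduction}

A $3$-graph on $n$ vertices is \emph{uniformly $(d,\eta)$-dense} if every set $U$ of its vertices spans at least $d\binom{|U|}{3}-\eta n^3$ edges. The \emph{uniform Tur\'an density} $\pi_{\mathrm u}(\cF)$ of a family $\cF$ is the supremum of those $d$ for which arbitrarily large $\cF$-free uniformly $(d,\eta)$-dense $3$-graphs exist for every $\eta>0$. Let $\PiU$ and $\PiF$ be the sets of values of $\pi_{\mathrm u}$ on all families and on finite families, respectively. Let $\Pi_\infty$ be the set of ordinary Tur\'an densities of all families of $3$-graphs. The empty family is allowed throughout.

The notion goes back to Erd\H{o}s and S\'os~\cite{ES}. Reiher, R\"odl and Schacht~\cite{RRS} found a gap between $0$ and $1/27$, and Garbe, Kr\'al' and Lamaison~\cite{GKL} showed that $1/27$ is attained. Work of Lamaison~\cite{Lam}, of King, Sales and Sch\"ulke~\cite{KSS}, of King, Piga, Sales and Sch\"ulke~\cite{KPSS}, and of Lin, Sun, Wang and Zhou~\cite{LSWZ} ties the possible values to Lagrangians of palettes.

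Liu and Pikhurko~\cite{LP} proved that $\Pi_\infty$ contains an interval ending at $1$ and that $\PiF$ is dense in some interval. Li, Liu and Pikhurko~\cite{LLP} then proved that $[1-\delta,1]\subseteq\PiU$ for an unspecified $\delta>0$. We ask how far this interval extends. Li and Liu~\cite[Theorem~1.2]{LL} showed that $\PiU\cap[0,4/27]$ is countable, so $\delta\le23/27$, and that the analogous threshold is exact in all large uniformities. Below $4/27$ the question therefore concerns the closure, and we put
\[
c_*\coloneqq\min\{c\colon [c,1]\subseteq\overline{\PiU}\}.
\]
Equivalently, $[c_*,1)$ is the longest terminal interval of non-jumps of $\PiU$, where a \emph{non-jump} of a set is a limit of larger elements of that set.

Non-jumps of $\Pi_\infty$ were first constructed by Frankl and R\"odl~\cite{FR}. Liu and Mubayi~\cite{LM} proved that $4/9$ is one, and Li and Liu proved that $[4/9,1)\subseteq\Pi_\infty$ (as reported in the introduction of~\cite{GPRS}). By Lemma~\ref{lem:transfer} below, the latter result gives $c_*\le2/27=0.0740\ldots$, which is the best earlier bound that we know. We prove the following.

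\begin{theorem}\label{thm:main}
The set $\PiF$ is dense in $[8/135,1]$. In particular, every number in $[8/135,1)$ is a non-jump of both $\PiF$ and $\PiU$. Moreover,
\[
0.0493\ldots=\frac4{81}\le c_*\le\frac8{135}=0.0592\ldots.
\]
\end{theorem}

The lower bound on $c_*$ follows directly from a theorem of Baber and Talbot~\cite{BT}. We do not determine $c_*$ exactly. The upper bound comes from an improvement of the constant $4/9$.

\begin{theorem}\label{thm:ordinary}
We have $[16/45,1]\subseteq\Pi_\infty$.
\end{theorem}

The proof of Theorem~\ref{thm:ordinary} has three ingredients. First, known densities can be inserted into the vertices of a $3$-graph, where they act as digits. We exhibit digits from $2/9$ to $16/45$ with gaps smaller than $1/70$ (Lemma~\ref{lem:digits}). As in~\cite{LP,LLP}, a redundant digit system fills an interval (Lemma~\ref{lem:expansion}).

Second, we need places for the digits whose optimal weights tend to zero, but not too quickly. The expander tower of~\cite{LLP} supplies such places at densities close to $1$. We use instead the $3$-graph with edges $\{v_{n-1},v_n,v_i\}$ for $n<i$. It is a special case of the ladders that Li and Liu~\cite{LL} use to study finite attainment. Each vertex forces the weight that follows it to split almost evenly (Lemma~\ref{lem:ladder}), while the ladder on its own has a small Lagrangian (Lemma~\ref{lem:alone}).

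Third, we let the interval already obtained serve as further digits. Four small templates carry it from $16/45$ past $0.3818$ (Proposition~\ref{prop:extend}), and a cone operation then carries it to $1$.

Section~\ref{sec:prelim} reduces the problem to hypergraph Lagrangians, and Section~\ref{sec:digits} sets up the digits. Section~\ref{sec:ladders} studies optimal weightings. The two theorems are proved in Section~\ref{sec:interval}, and Section~\ref{sec:remarks} treats higher uniformities.

\section{Preliminaries}\label{sec:prelim}

A \emph{weighting} of a finite set is a nonnegative vector $\bx$ with sum $1$, and $x(U)$ denotes the total weight of $U$. Maxima of polynomials are taken over weightings. We use the following consequence of Euler's identity repeatedly. If $\bx$ maximizes a cubic form $F$, then
\begin{equation}\label{eq:kkt}
\partial_vF(\bx)\le3F(\bx)\quad\text{for all $v$, with equality if $x_v>0$.}
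\end{equation}

\subsection{Hypergraph Lagrangians and palettes}

For a finite $3$-graph $H$, put
\[
\Lambda_H(\bx)\coloneqq6\sum_{uvw\in E(H)}x_ux_vx_w
\quad\text{and}\quad \lambda(H)\coloneqq\max\Lambda_H .
\]
Let $\cL$ be the closure of the set of all numbers $\lambda(H)$. By results of Brown and Simonovits~\cite{BS} and Pikhurko~\cite{Pik}, we have $\cL=\Pi_\infty$.

A \emph{palette} $P$ is a set of ordered triples of colors from a finite nonempty set. Its Lagrangian is $\lambda(P)\coloneqq\max\sum_{(a,b,c)\in P}x_ax_bx_c$. We quote two facts. Every palette Lagrangian belongs to $\PiF$ by~\cite[Theorem~1.1]{KPSS}. Every element of $\PiU$ is a supremum of palette Lagrangians by~\cite[Theorem~1.4]{LSWZ}; see~\cite[Theorem~2.1]{LL} for this weighted form. The conversion in the next lemma is that of~\cite{KSS}.

\begin{lemma}\label{lem:transfer}
For $i\in\{1,\ldots,6\}$ we have $\frac i6\cL\subseteq\overline{\PiF}$. Moreover, the sets $\overline{\PiU}$ and $\frac16\cL$ coincide on $[0,2/27)$.
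\end{lemma}

\begin{proof}
Choosing $i$ orderings of every edge of $H$ gives a palette with Lagrangian $\frac i6\lambda(H)$. Conversely, a triple with a repeated color forces $\lambda(P)\ge4/27$, and two triples on the same three colors force $\lambda(P)\ge2/27$. So a palette with $\lambda(P)<2/27$ consists of one ordering of each edge of some $3$-graph. Both claims now follow from the two quoted facts.
\end{proof}

\subsection{Insertions and cones}

The next lemma extends the usual recursive constructions, such as those in~\cite{Pik}, from vertices to independent sets.

\begin{lemma}\label{lem:insert}
Let $U_1,\ldots,U_n$ be disjoint vertex sets of a $3$-graph $H$, none of which contains an edge. If $t_1,\ldots,t_n\in\cL$, then
\[
\max\Bigl(\Lambda_H(\bx)+\sum_it_i\,x(U_i)^3\Bigr)\in\cL .
\]
\end{lemma}

\begin{proof}
The maximum is continuous in the $t_i$, so we may assume that $t_i=\lambda(G_i)$. Replace each $U_i$ by $U_i\times V(G_i)$. Take as edges the triples that project onto an edge of $H$, and the triples inside some $U_i\times V(G_i)$ that project onto an edge of $G_i$. No triple is of both kinds. Hence the polynomial of the new $3$-graph is $\Lambda_H(\bx)+\sum_i\Lambda_{G_i}(\mathbf y_i)$, where $\bx$ and $\mathbf y_i$ are the projected weights. Product weights show that $\mathbf y_i$ can be any nonnegative vector with sum $x(U_i)$, and the claim follows.
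\end{proof}

For $k\ge2$, take an apex vertex whose link is $K_k$, and insert $t\in\cL$ into the vertex set of $K_k$. With $c=3(1-1/k)$ and $t\le1-1/k$, we obtain
\begin{equation}\label{eq:cone}
g_k(t)\coloneqq\max_{0\le b\le1}\bigl(c(1-b)b^2+tb^3\bigr)=\frac{4c^3}{27(c-t)^2}\in\cL .
\end{equation}
Here $g_k(0)=\frac49(1-\frac1k)$ and $g_2(t)=2/(3-2t)^2$. Also $g_k(t)>t$ for $t<1-1/k$.

\section{Digit expansions}\label{sec:digits}

\begin{lemma}\label{lem:digits}
The following numbers belong to $\cL$, where $\mu=0.2315\ldots$, and consecutive ones differ by less than $1/70$:
\[
\frac29,\ \ \mu,\ \ \frac6{25},\ \ \frac14,\ \ \frac{1369}{5184},\ \ \frac5{18},\ \ \frac{41}{144},\ \ \frac8{27},\ \ \frac{162}{529},\ \ \frac8{25},\ \ \frac13,\ \ \frac{1458}{4225},\ \ \frac{16}{45}.
\]
\end{lemma}

\begin{proof}
The largest difference is $1369/5184-1/4=73/5184<1/70$. The numbers $2/9$, $8/27$, $1/3$ and $16/45$ are $g_k(0)$ for $k=2,\ldots,5$. Inserting $2/9$ into one vertex of an edge gives
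\[
\mu\coloneqq\max_{0\le a\le1}\bigl(\tfrac32a(1-a)^2+\tfrac29a^3\bigr),
\]
which is attained at $a=(18-3\sqrt5)/31$.

Let $H$ consist of the cyclic triangles of a tournament. Comparing coefficients gives the classical identity
\begin{equation}\label{eq:tournament}
4\Lambda_H(\bx)+\sum_vx_v^3=\Bigl(\sum_vx_v\Bigr)^3-3\sum_vx_v\bigl(x(N^+(v))-x(N^-(v))\bigr)^2 .
\end{equation}
Thus a regular tournament on $n$ vertices gives $\lambda(H)=\frac14(1-n^{-2})$, so $6/25$ and $1/4$ lie in $\cL$. The numbers $162/529$, $8/25$ and $1458/4225$ are the images of $2/9$, $1/4$ and $8/27$ under $g_2$.

For the last three values we use the six-vertex $3$-graph $S$ of Frankl and F\"uredi~\cite{FF}. Its vertices are $1,2,3,1',2',3'$, and its edges are $123$ and the triples $ijk'$ and $ii'j'$ with $\{i,j,k\}=\{1,2,3\}$. Deleting any vertex leaves a tight $5$-cycle, which is the set of cyclic triangles of the regular tournament on five vertices.

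Let $H$ be $S$ or $S-123$, let $t\in\{0,1/4\}$, and put $F=\Lambda_H+t\sum_vx_v^3$. By~\eqref{eq:tournament}, we have $F\le1/4$ whenever some weight is zero. Giving weight $s/3$ to each of $1,2,3$ and $(1-s)/3$ to each other vertex yields
\begin{equation}\label{eq:six}
F=\tfrac23s(1-s)(2-s)+\tfrac29\chi s^3+\tfrac t9\bigl(s^3+(1-s)^3\bigr),
\end{equation}
where $\chi=1$ for $S$ and $\chi=0$ for $S-123$. For $(\chi,t)=(1,0)$, $(1,1/4)$ and $(0,1/4)$, the maxima of~\eqref{eq:six} on $[0,1]$ are $5/18$, $41/144$ and $1369/5184$, attained at $s=1/2$, $1/2$ and $5/12$.

In these three cases all maximizers of $F$ therefore have full support. On the line through two of them, the derivative of $F$ vanishes at both points and, by Rolle's theorem, at a third. It has degree at most two, so $F$ is constant on the line. Hence the maximizers form a convex set. Averaging over the permutations of $\{1,2,3\}$ gives a maximizer of the form used in~\eqref{eq:six}, and Lemma~\ref{lem:insert} finishes the proof.
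\end{proof}

For a finite set $D$ of reals, let $\gap D$ be the largest difference between consecutive elements, and let $\diam D=\max D-\min D$. A \emph{digit scheme} on a $3$-graph $H$ is a sequence of disjoint vertex sets $V_1,\ldots,V_n$, called \emph{places}, together with finite nonempty sets $D_1,\ldots,D_n\subseteq\cL$. For $\bd\in D_1\times\dots\times D_n$, put
\[
w_i(\bx)\coloneqq\sum_{v\in V_i}x_v^3,\qquad
F_{\bd}\coloneqq\Lambda_H+\sum_id_iw_i,\qquad
\Phi(\bd)\coloneqq\max F_{\bd}.
\]
Lemma~\ref{lem:insert}, applied to single vertices, gives $\Phi(\bd)\in\cL$. Let $\Phi_{\min}$ and $\Phi_{\max}$ be the values of $\Phi$ when all digits are smallest and largest, respectively.

\begin{lemma}\label{lem:expansion}
Let $\varepsilon>0$ and $\Phi_{\min}\le\alpha$. Suppose that whenever $\Phi(\bd)>\alpha$, every maximizer $\bx$ of $F_{\bd}$ satisfies
\begin{equation}\label{eq:overlap}
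(\gap D_i)\,w_i(\bx)\le\varepsilon+\sum_{l<i}(\diam D_l)\,w_l(\bx)\qquad\text{for all }i .
\end{equation}
Then every $\gamma$ with $\alpha\le\gamma<\Phi_{\max}$ is within $\varepsilon$ of $\cL$.
\end{lemma}

\begin{proof}
Order the digit strings lexicographically, with the last place most significant. Let $\bd$ be the first string with $\Phi(\bd)>\gamma$. It has a predecessor $\bd'$, obtained by lowering some digit $d_i$ by one step and raising the digits in all earlier places from their minima to their maxima. Evaluating $F_{\bd'}$ at a maximizer of $F_{\bd}$ and using~\eqref{eq:overlap}, we get $\gamma\ge\Phi(\bd')\ge\Phi(\bd)-\varepsilon$.
\end{proof}

\section{Ladders and their optimal weights}\label{sec:ladders}

Fix $\alpha$ with $16/45\le\alpha\le2/5$. Let $m,j\ge0$ and $N\ge1$ be integers with $k\coloneqq2m+j\in\{4,5\}$. The $3$-graph $H(m,j,N)$ has an \emph{apex} $o$ and $m+j$ disjoint \emph{blocks}. Of these, $j$ are \emph{single vertices} and $m$ are \emph{ladders} $\{v_1,\ldots,v_{N+2}\}$. The edges are
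\begin{itemize}
\item the triples $\{o,v,v'\}$ with $v$ and $v'$ in different blocks;
\item for each ladder, the triples $\{v_{n-1},v_n,v_i\}$ with $1\le n<i\le N+2$, where $v_0\coloneqq o$.
\end{itemize}
The link of $o$ is complete $k$-partite, with each ladder contributing the two classes $\{v_1\}$ and $\{v_2,\ldots,v_{N+2}\}$.

Throughout this section,
\[
F\coloneqq\Lambda_{H(m,j,N)}+\sum_vd_vx_v^3 .
\]
We assume that $d_v\in[0,\alpha]$ for the apex and the single vertices, that $d_v\in[2/9,\alpha]$ for the first $N$ vertices of each ladder, and that $d_v=0$ for its last two vertices.

\subsection{The weights of the blocks}

\begin{lemma}\label{lem:alone}
If a weighting $\bx$ is supported on the apex and one block, then $F(\bx)\le\alpha$.
\end{lemma}

\begin{proof}
Only a ladder needs an argument. Suppose that the maximum over weightings of $v_0,\ldots,v_{N+2}$ exceeds $\alpha$. At a maximizer, let $x$ be the first nonzero weight, $y$ the weight of the next vertex, and $w=1-x-y$. Applying~\eqref{eq:kkt} at the first of these vertices gives $\alpha<2yw+\alpha x^2$, so $y>0$. At the second it gives $\alpha<2xw+w^2/2+\alpha y^2$. Therefore
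\[
\tfrac{16}{45}(1-x^2)<2yw\le\tfrac12(1-x)^2
\quad\text{and}\quad
\tfrac{16}{45}(1-y^2)<2xw+\tfrac12w^2\le\tfrac23(1-y)^2 .
\]
These imply $x<13/77$ and $y<7/23$, so $x^2+y^2<1/8$. On the other hand, adding the two strict inequalities gives
\[
\tfrac{16}{45}(2-x^2-y^2)<2(1-w)w+\tfrac12w^2\le\tfrac23 ,
\]
that is, $x^2+y^2>1/8$. This is a contradiction.
\end{proof}

For the rest of the section, $\bx$ is a maximizer of $F$ with $F(\bx)>\alpha$. Write $a=x_o$ and $b=1-a$.

\begin{lemma}\label{lem:blocks}
We have $a>0$, and the following statements hold.
\begin{enumerate}
\item[(i)] $b/a>2\alpha/(1-1/k-\alpha)\ge1.6$.
\item[(ii)] Every single vertex has weight less than $0.45a$.
\item[(iii)] Every ladder has total weight less than $3a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a=0$, then the blocks do not interact, and Lemma~\ref{lem:alone} gives $F(\bx)\le\alpha$. Thus $a>0$. At the apex, \eqref{eq:kkt} gives $\alpha(a+b)^2<\alpha a^2+(1-1/k)b^2$, which proves (i).

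Let a single vertex have weight $y>0$, and put $z=1-y$. By~\eqref{eq:kkt}, we have $\frac{16}{45}z(z+2y)=\frac{16}{45}(1-y^2)<2a(z-a)$. This proves (ii), since
\[
2y<\frac{45}8a-\frac{45a^2}{8z}-z\le\Bigl(\frac{45}8-2\sqrt{45/8}\Bigr)a<0.9a .
\]

For (iii), let a ladder have weight $u\ge3a$, and let $v=b-u$ be the weight of the other blocks. Lemma~\ref{lem:alone} gives $v>0$. It also shows that the terms of $F$ involving only the other blocks sum to at most $\alpha v^3$. On those blocks the link of $o$ has at most three classes. Applying~\eqref{eq:kkt} at the apex, and averaging it over the vertices of the other blocks, we obtain
\[
\alpha<\alpha a^2+\tfrac12u^2+2uv+\tfrac23v^2
\quad\text{and}\quad
\alpha<2au+\tfrac43av+\alpha v^2 .
\]
Both remain true with $16/45$ in place of $\alpha$. Using $a+u+v=1$ and writing $r=a/u\le1/3$ and $w=v/u$, we can rewrite them as
\[
32r-6.5<w(58-32r+14w)
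\quad\text{and}\quad
w(32-28r)<58r-16-16r^2 .
\]
Put $e=r-0.3\le1/30$. Since $58r-16-16r^2<48.4e$, the second inequality gives $e>0$ and $w<2.2e<0.074$. The first then gives $3.1+32e<50w<110e$, which contradicts $e\le1/30$.
\end{proof}

\subsection{The weights along a ladder}

Fix a ladder of weight $u>0$. Let $z_n$ be the weight of $v_n$, so that $z_0=a$, and write $d_n=d_{v_n}$. For $1\le n\le N+1$, put
\[
T_n\coloneqq z_n+\dots+z_{N+2},\qquad
S_n\coloneqq T_{N+1}^3+\sum_{i=n}^Nz_i^3,\qquad
p_n\coloneqq\frac{z_n}{T_n},\qquad r_n\coloneqq\frac{z_{n-1}}{T_n}.
\]
If $T_n=0$, we choose $p_n\in[0,1]$ arbitrarily; the next lemma shows that this does not happen. Let $q_n=1-p_n$ and $\beta_n=6p_nq_n\le3/2$. Define $\tau_{N+1}=0$ and
\begin{equation}\label{eq:tau}
\tau_n=d_np_n^3+\beta_{n+1}p_nq_n^2+\tau_{n+1}q_n^3\qquad(1\le n\le N).
\end{equation}
Thus $\tau_n$ is the value of $F$ at the weighting of $v_n,\ldots,v_{N+2}$ with successive proportions $p_n,\ldots,p_{N+1}$. Lemma~\ref{lem:alone} gives $0\le\tau_n\le2/5$.

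\begin{lemma}\label{lem:ladder}
We have $1/3<p_n<1/2$ for $1\le n\le N$, and $p_{N+1}=1/2$. Moreover,
\[
\min\{a,u\}^3\le9.2\,S_1
\quad\text{and}\quad
z_n^3\le9.2\,S_{n+1}\quad(1\le n\le N).
\]
\end{lemma}

\begin{proof}
Suppose that $n\le N$ and $T_n>0$. Vary $p_n$ while fixing $T_n$, the later proportions, and all weights outside $\{v_n,\ldots,v_{N+2}\}$. By optimality, $p_n$ maximizes on $[0,1]$ the function
\[
h(p)=6r_np(1-p)+d_np^3+\beta_{n+1}p(1-p)^2+\tau_{n+1}(1-p)^3,
\]
whose derivative is
\[
h'(p)=6r_n(1-2p)+3d_np^2+\beta_{n+1}(1-p)(1-3p)-3\tau_{n+1}(1-p)^2 .
\]
If $r_n\ge1/3$, then
\begin{align*}
h'(p)&\ge2(1-2p)-\tfrac65(1-p)^2>0&&\text{on }[0,1/3],\\
h'(p)&\le2(1-2p)+\tfrac65p^2<0&&\text{on }[2/3,1].
\end{align*}
Hence $1/3<p_n<2/3$, so $T_{n+1}>0$ and $r_{n+1}=p_n/q_n>1/2$. Since $r_1>1/3$ by Lemma~\ref{lem:blocks}(iii), this holds for all $n\le N$ by induction. Also $p_{N+1}$ maximizes $p(1-p)$, so it equals $1/2$. Every $\beta_n$ is therefore at least $4/3$, and
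\[
h'(p)\le2(1-2p)+\tfrac65p^2+\tfrac43(1-p)(1-3p)<0\qquad\text{on }[1/2,2/3].
\]
This proves the first assertion.

For $p\in[1/3,1/2]$ and $q=1-p$ we have $\frac25p^2+\frac32q^2\le0.34(1+q+q^2)$; by convexity it suffices to check the endpoints. Multiplying by $p$ and using~\eqref{eq:tau}, we get $\tau_n\le0.34$ by backward induction. As $d_n\ge2/9$, it follows that
\[
h'(p)\ge6r_n(1-2p)+0.48-3.96p+4.14p^2\qquad\text{on }[1/3,1/2].
\]
If $r_n\ge0.78$, the right side is decreasing on this interval and positive at $p=0.45$. Then $p_n>0.45$ and $r_{n+1}>9/11>0.78$, so $p_i>0.45$ for all $i\ge n$.

Finally,
\[
z_i^3=\frac{p_i^2}{1+q_i+q_i^2}\,\bigl(T_i^3-T_{i+1}^3\bigr).
\]
The fraction is at least $1/19$ for $p_i\ge1/3$, and at least $0.109$ for $p_i\ge0.45$. Sum over $n\le i\le N$. If $r_n\ge0.78$, we get $T_n^3\le9.2\,S_n$. Otherwise we get $z_{n-1}^3\le19\cdot0.78^3S_n\le9.2\,S_n$. Thus $\min\{z_{n-1},T_n\}^3\le9.2\,S_n$ for $1\le n\le N+1$. For $n\ge2$ the minimum is $z_{n-1}$, because $p_{n-1}<1/2$.
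\end{proof}

The terms of $F$ that involve only this ladder and the apex, other than $d_oa^3$, sum to $\beta_1au^2+\tau_1u^3$. We need an accurate bound on this sum when the digits are smallest.

\begin{lemma}\label{lem:low}
If $d_1=\dots=d_N=2/9$, then $\beta_1au^2+\tau_1u^3\le\frac32au^2+0.2675\,u^3$.
\end{lemma}

\begin{proof}
Put $\sigma_n=\tau_n-(\frac32-\beta_n)r_n$. Then $\sigma_{N+1}=0$, and we must show that $\sigma_1\le0.2675$. Fix $n\le N$ and write $p_n=\frac12-e$, where $e>0$. If $\sigma_{n+1}\le0.262$, then~\eqref{eq:tau} gives
\[
\sigma_n=\tfrac29p_n^3+\tfrac32p_nq_n^2+\sigma_{n+1}q_n^3-6r_ne^2
\le0.24803+0.405e-6r_ne^2-1.46e^3 .
\]
For $n\ge2$ we have $r_n>1/2$, so the right side is at most $0.24803+0.405^2/12<0.262$. Hence $\sigma_2\le0.262$ by backward induction. For $n=1$ we use $r_1>1/3$ and $e^3\ge0.18e^2-0.0081e$ to get
\[
\sigma_1\le0.24803+0.417e-2.26e^2<0.2675 .\qedhere
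\]
\end{proof}

\section{The interval construction}\label{sec:interval}

The following proposition is the main step.

\begin{proposition}\label{prop:extend}
Let $16/45\le\alpha\le0.3818$ and suppose that $[16/45,\alpha]\subseteq\cL$. Then $[\alpha,\alpha']\subseteq\cL$ for some $\alpha'>\alpha$.
\end{proposition}

We fix such an $\alpha$, define a digit scheme, and verify the hypotheses of Lemma~\ref{lem:expansion}.

\subsection{Four digit schemes}

By Lemma~\ref{lem:digits} and the assumption on $\alpha$, there is a finite set $D\subseteq\cL$ with minimum $2/9$, maximum $\alpha$, and $\gap D\le1/70$. Put $\Delta=\alpha-2/9$, and note that $70\Delta\ge28/3>9.2$. We use $H(m,j,N)$ with $m$ and $j$ chosen as follows, and we set $\varepsilon=(2/3)^{3N}$.
\[
\begin{array}{c|cccc}
\text{Case}&1&2&3&4\\\hline
\alpha&[16/45,\,0.3615]&[0.3615,\,0.3671]&[0.3671,\,0.3751]&[0.3751,\,0.3818]\\
(m,j)&(1,2)&(2,0)&(0,5)&(2,1)
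\end{array}
\]

In Cases 1, 2 and 4, every place has digit set $D$. The first $N$ places are, for $n=N,N-1,\ldots,1$, the sets formed by the vertex $v_n$ of each ladder. Next comes the set of all single vertices, if $j>0$. The last place is the apex.

In Case 3, the first place consists of two single vertices. Its digit set is a finite subset of $[16/45,\alpha]$ that contains both endpoints and has gaps at most $\varepsilon$. The other three single vertices form the next three places, with digit sets $D$, $D$ and $D\cup\{0\}$. The last place is the apex, with digit set $D$.

In every case, the polynomials $F_{\bd}$ have the form studied in Section~\ref{sec:ladders}.

\begin{lemma}\label{lem:overlap}
If $\Phi(\bd)>\alpha$, then every maximizer of $F_{\bd}$ satisfies~\eqref{eq:overlap}.
\end{lemma}

\begin{proof}
Consider first Cases 1, 2 and 4. By Lemma~\ref{lem:ladder}, the numbers $T_{N+1}^3$ sum to at most $\varepsilon$ over all ladders. The same lemma gives $z_n^3/70\le\Delta S_{n+1}$, and summing over the ladders proves~\eqref{eq:overlap} for the first $N$ places. Ladders of weight zero contribute nothing here or below.

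By Lemma~\ref{lem:blocks}, some ladder has weight $u\ge(1.6-0.45j)a/m\ge0.575a$. For this ladder, $9.2\,S_1\ge(0.575a)^3>2(0.45a)^3$. This proves~\eqref{eq:overlap} for the place formed by the single vertices.

Let $W$ be the sum of $S_1$ over the ladders plus the sum of the cubed weights of the single vertices. For the apex it suffices to show that $a^3\le70\Delta W$. If some ladder has weight at least $a$, this follows from Lemma~\ref{lem:ladder}. Otherwise every ladder satisfies $S_1\ge u^3/9.2$, and H\"older's inequality gives
\[
W\ge\frac{b^3}{(m\sqrt{9.2}+j)^2}\ge\frac{b^3}{50}.
\]
In Cases 1 and 2, Lemma~\ref{lem:blocks}(i) gives $b>1.8a$, and $70\Delta>9.2$. In Case 4 it gives $b>1.76a$, and $70\Delta>10.6$. In each case $70\Delta b^3>50a^3$, as required.

Now consider Case 3. At a single vertex $v$ we have $\partial_vF_{\bd}=6ab-3x_v(2a-d_vx_v)$, and $0\le d_vx_v\le0.18a$ by Lemma~\ref{lem:blocks}(ii). Let $y$ and $y'$ be the smallest and largest weights of single vertices. Then~\eqref{eq:kkt} gives $2y\ge1.82y'$. Hence $y'\le1.1y$ and $y\ge b/5.4>0.29a$.

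Condition~\eqref{eq:overlap} is immediate for the first place. That place has two vertices and diameter at least $0.0115$, while $\Delta\ge0.144$. So the conditions for the second and third places, the fourth place, and the apex follow, respectively, from
\[
\frac{1.1^3}{70}<0.023,\qquad
\frac29\cdot1.1^3<0.023+2\cdot0.144,\qquad
\frac1{70}<(0.311+0.367)\cdot0.29^3 .\qedhere
\]
\end{proof}

\subsection{The extreme digit strings}

\begin{lemma}\label{lem:bottom}
For every $N$, we have $\Phi_{\min}\le\alpha$.
\end{lemma}

\begin{proof}
Suppose not, and apply Section~\ref{sec:ladders} to a maximizer for the smallest digits. Form $k$ pairs $(y_i,\theta_i)$ as follows. A single vertex gives its weight and its digit. A ladder of weight $u$ gives the pair $(u/2,\,1.07)$ twice. Then $\sum_iy_i=b$, and $y_i\le1.5a$ by Lemma~\ref{lem:blocks}. Lemma~\ref{lem:low} gives
\[
\Phi_{\min}\le\tfrac29a^3+3ab^2+\sum_{i=1}^k\bigl(\theta_iy_i^3-3ay_i^2\bigr).
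\]

We bound each summand by a tangent line. Take $C$ from the table below and put $\eta_i=C/(1+\sqrt{1-\theta_iC})$. Then $2\eta_i-\theta_i\eta_i^2=C$ and $\eta_i<0.6$, and we have the identity
\[
\theta_iy_i^3-3ay_i^2=\eta_i(2C-\eta_i)a^3-3Ca^2y_i+(y_i-\eta_ia)^2\bigl(\theta_iy_i+2\theta_i\eta_ia-3a\bigr).
\]
Its last term is nonpositive, since $1.07\cdot2.7<3$. The number $E$ in the table is $\frac29+\sum_i\eta_i(2C-\eta_i)$, rounded up. Thus
\[
\Phi_{\min}\le G(b/a),\qquad\text{where}\quad G(t)\coloneqq\frac{3t^2-3Ct+E}{(1+t)^3}.
\]
The function $G$ increases between the points $t_\pm=1+C\pm\sqrt{1+C+C^2-E}$ and decreases after $t_+$. In every case $t_-<1.6<b/a$, so $\Phi_{\min}\le G(t_+)=(2t_+-C)/(1+t_+)^2$.
\[
\begin{array}{c|c|c|c|c|c}
\text{Case}&\theta_1,\ldots,\theta_k&C&E&t_\pm&G(t_+)\\\hline
1&1.07,\ 1.07,\ 2/9,\ 2/9&0.8&2.396&1.8\pm\sqrt{0.044}&<0.35542\\
2&1.07,\ 1.07,\ 1.07,\ 1.07&0.74&2.198&1.74\pm\sqrt{0.0896}&<0.36144\\
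3&16/45,\ 16/45,\ 2/9,\ 2/9,\ 0&0.716&2.203&1.716\pm\sqrt{0.025656}&<0.36706\\
4&1.07,\ 1.07,\ 1.07,\ 1.07,\ 2/9&0.636&1.941&1.636\pm\sqrt{0.099496}&<0.37504
\end{array}
\]
Each bound in the last column is smaller than $\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:top}
We have $\liminf_{N\to\infty}\Phi_{\max}>\alpha$.
\end{lemma}

\begin{proof}
All largest digits equal $\alpha$. Give weight $a$ to the apex, $y$ to each single vertex, and $u$ to each ladder. Inside a ladder, give $v_n$ the weight $upq^{n-1}$ for $1\le n\le N+1$, where $p=0.47$ and $q=0.53$, and give the remainder to $v_{N+2}$. As $N\to\infty$, the value of this weighting tends to $P+\alpha Q$, where
\begin{align*}
P&=3a\bigl((1-a)^2-mu^2-jy^2\bigr)+m\Bigl(6pq\,au^2+\frac{6p^2q^3}{1-q^3}\,u^3\Bigr),\\
Q&=a^3+jy^3+\frac{mp^3}{1-q^3}\,u^3 .
\end{align*}
We choose the weights as follows.
\[
\begin{array}{c|ccc|c|c|c}
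\text{Case}&a&u&y&P&Q&P/(1-Q)\\\hline
1&0.35&0.37&0.14&>0.34207&>0.05454&>0.3617\\
2&0.34&0.33&-&>0.34949&>0.04807&>0.36713\\
3&0.36&-&0.128&>0.35389&>0.05714&>0.3753\\
4&0.35&0.27&0.11&>0.36322&>0.04900&>0.3819
\end{array}
\]
In each case $P/(1-Q)>\alpha$, that is, $P+\alpha Q>\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
By Lemma~\ref{lem:top}, there is $\alpha'>\alpha$ with $\alpha'<\Phi_{\max}$ for all large $N$. For these $N$, Lemmas~\ref{lem:expansion}, \ref{lem:overlap} and~\ref{lem:bottom} show that every point of $[\alpha,\alpha']$ is within $(2/3)^{3N}$ of $\cL$. Since $\cL$ is closed, it contains $[\alpha,\alpha']$.
\end{proof}

\subsection{Cones and the terminal interval}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Put $t_0=16/45\in\cL$, and let $\alpha$ be the largest number with $[t_0,\alpha]\subseteq\cL$. Proposition~\ref{prop:extend} gives $\alpha>0.3818$. Suppose that $\alpha<1$, and let $k\ge2$ be least with $\alpha<1-1/k$. Then $g_k(t_0)\le\alpha$. Indeed,
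\[
g_2(t_0)=\frac{4050}{10609}<0.3818,\qquad g_3(t_0)<\frac12,\qquad
g_k(t_0)\le\frac4{(3-t_0)^2}<\frac23\quad(k\ge4).
\]
By~\eqref{eq:cone}, the set $\cL$ contains $[g_k(t_0),g_k(\alpha)]$. Since $g_k(\alpha)>\alpha$, this contradicts the choice of $\alpha$. Hence $[16/45,1]\subseteq\cL=\Pi_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ordinary} and Lemma~\ref{lem:transfer}, the closure of $\PiF$ contains $[8i/135,\,i/6]$ for $i=1,\ldots,6$. These intervals cover $[8/135,1]$.

For the lower bound on $c_*$, let $K_4^-$ be the $3$-graph with four vertices and three edges. Baber and Talbot~\cite{BT} proved that its ordinary Tur\'an density is at most $0.2871$. If $H$ contains $K_4^-$, then $\lambda(H)\ge8/27$. Otherwise all blow-ups of $H$ are $K_4^-$-free, so $\lambda(H)\le0.2871$. By Lemma~\ref{lem:transfer}, the closure of $\PiU$ misses the interval $(0.2871/6,\,4/81)$.
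\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} passes to higher uniformities. Let $\PiF^{(r)}$ be the set of $(r-2)$-uniform Tur\'an densities of finite families of $r$-graphs, as defined in~\cite{LSWZ,LL}.

\begin{corollary}
For every $r\ge3$, the set $\PiF^{(r)}$ is dense in $[\frac85r^{-r},1]$.
\end{corollary}

\begin{proof}
An $r$-palette is a set of ordered $r$-tuples of colors, and its Lagrangian is defined as for $r=3$. Li and Liu~\cite{LL} proved that all these Lagrangians lie in $\PiF^{(r)}$. We show by induction that they are dense in the stated interval. The proof of Theorem~\ref{thm:main} gives this for $r=3$.

Appending an unrestricted coordinate, as in~\cite{LLP}, preserves the Lagrangian. Appending one new color to every tuple, as in~\cite{LL}, multiplies it by $\rho=r^r/(r+1)^{r+1}$. So the Lagrangians of $(r+1)$-palettes are dense in both $[\frac85r^{-r},1]$ and $[\frac85(r+1)^{-(r+1)},\rho]$. These intervals overlap, since $\rho>\frac1{3(r+1)}>\frac85r^{-r}$.
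\end{proof}

For sufficiently large $r$, Li and Liu~\cite{LL} prove the stronger statement with $1$ in place of $8/5$. For $r=3$, Theorem~\ref{thm:main} shows that the best constant lies between $4/3$ and $8/5$.

It remains open whether $c_*=4/81$. By Lemma~\ref{lem:transfer}, this is equivalent to $[8/27,1]\subseteq\Pi_\infty$. Our ladders cannot reach this endpoint. Four consecutive ladder vertices span $K_4^-$, and inserting a digit of at least $2/9$ into each of them already gives a value above $0.31$.

\begin{thebibliography}{99}\small

\bibitem{BT} R.~Baber and J.~Talbot. Hypergraphs do jump. \emph{Combin. Probab. Comput.}, 20:161--171, 2011.

\bibitem{BS} W.~G. Brown and M.~Simonovits. Digraph extremal problems, hypergraph extremal problems, and the densities of graph structures. \emph{Discrete Math.}, 48:147--162, 1984.

\bibitem{ES} P.~Erd\H{o}s and V.~T. S\'os. On Ramsey--Tur\'an type theorems for hypergraphs. \emph{Combinatorica}, 2:289--295, 1982.

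\bibitem{FF} P.~Frankl and Z.~F\"uredi. An exact result for $3$-graphs. \emph{Discrete Math.}, 50:323--328, 1984.

\bibitem{FR} P.~Frankl and V.~R\"odl. Hypergraphs do not jump. \emph{Combinatorica}, 4:149--159, 1984.

\bibitem{GPRS} J.~Gao, O.~Pikhurko, M.~Rong, and S.~Sun. The spectrum of codegree Tur\'an densities of $3$-graphs. arXiv:2611.30861.

\bibitem{GKL} F.~Garbe, D.~Kr\'al', and A.~Lamaison. Hypergraphs with minimum positive uniform Tur\'an density. \emph{Israel J. Math.}, 259:701--726, 2024.

\bibitem{KPSS} D.~King, S.~Piga, M.~Sales, and B.~Sch\"ulke. On possible uniform Tur\'an densities. arXiv:2504.21220.

\bibitem{KSS} D.~King, M.~Sales, and B.~Sch\"ulke. Lagrangians are attained as uniform Tur\'an densities. arXiv:2412.07297.

\bibitem{Lam} A.~Lamaison. Palettes determine uniform Tur\'an density. arXiv:2408.09643.

\bibitem{LL} H.~Li and X.~Liu. On the structure of uniform Tur\'an densities. arXiv:2610.07049. Statements and numbering refer to the version with this title; another version is titled \emph{On possible Tur\'an densities under general uniformity conditions}.

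\bibitem{LLP} H.~Li, X.~Liu, and O.~Pikhurko. Intervals of uniform Tur\'an densities. arXiv:2608.04790.

\bibitem{LSWZ} H.~Lin, G.~Sun, G.~Wang, and W.~Zhou. Uniform Tur\'an densities of $k$-uniform hypergraphs. arXiv:2605.15105.

\bibitem{LM} X.~Liu and D.~Mubayi. The number $4/9$ is a non-jump for $3$-graphs. arXiv:2605.13567.

\bibitem{LP} X.~Liu and O.~Pikhurko. Intervals of hypergraph Tur\'an densities. arXiv:2605.25914.

\bibitem{Pik} O.~Pikhurko. On possible Tur\'an densities. \emph{Israel J. Math.}, 201:415--454, 2014.

\bibitem{RRS} C.~Reiher, V.~R\"odl, and M.~Schacht. Hypergraphs with vanishing Tur\'an density in uniformly dense hypergraphs. \emph{J. London Math. Soc.}, 97:77--97, 2018.

\end{thebibliography}

\end{document}
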